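# Extremal or smooth: the pure-state decomposition of Potts states on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Lang proved that the free Potts state on a Cayley tree is either extremal or has an atomless decomposition into pure states. We prove that in the second case the decomposition is *smooth*: the boundary fields describing a random pure state in any ball have a joint $C^\infty$ density. This holds for every degree, every number of colours and every temperature at which the state is not extremal. It extends to all homogeneous Markov chains with a positive invertible transition matrix. For the Ising model we determine where the density is positive, and deduce that every pure state lies in the support of the decomposition. We also extend the Jiang–Lang dichotomy to inhomogeneous chains on arbitrary trees, in a stronger single-site form.

## 1. Introduction

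### 1.1 Setting

Let $T$ be an infinite, locally finite tree with root $o$. Write $x^-$ for the parent of $x$, and $T_x$ for the subtree formed by $x$ and its descendants. Let $V_n$ and $W_n$ be the ball and sphere of radius $n$ about $o$. The Cayley tree $\mathbb T^d$ has all degrees equal to $d+1$, and we always assume $d\ge2$.

Let $S=\{1,\dots,q\}$ with $q\ge2$. A *Markov chain* on $T$ is a probability measure $\mu$ on $S^T$ with
$$\mu(\sigma_{V_n}=s)=\pi(s_o)\prod_{x\in V_n\setminus\{o\}}P_x(s_{x^-},s_x).$$
The probability vector $\pi$ and the stochastic matrices $P_x$ are always assumed to have positive entries. Such a $\mu$ is a Gibbs measure for a nearest-neighbour interaction. The *free Potts state* has $\pi$ uniform and $P_x(a,b)\propto e^{\beta\delta_{ab}}$.

Let $\mathcal T$ be the tail $\sigma$-field and put $\nu=\mu(\,\cdot\mid\mathcal T)$. The random measure $\nu$ is almost surely an extremal Gibbs measure, or *pure state*. Its law $\lambda_\mu$ is the extremal decomposition of $\mu$ [8, Chapter 7]. Thus $\mu$ is extremal exactly when $\nu$ is almost surely constant.

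Let $E=\{h\in\mathbb R^q:\sum_a h(a)=0\}$. As recalled in Section 2, there are unique random *cavity fields* $H_x\in E$ such that
$$\nu(\sigma_{V_n}=s)\ \propto\ \mu(\sigma_{V_n}=s)\exp\Big(\sum_{x\in W_n}H_x(s_x)\Big),\qquad n\ge0.\tag{1}$$
So $(H_x)_{x\in W_n}$ is a system of coordinates for the restriction of $\nu$ to $V_n$.

### 1.2 Previous results

The free Ising state on $\mathbb T^d$, with edge weights $e^{\beta\sigma_x\sigma_y}$, is extremal if and only if $d\tanh^2\beta\le1$. This is due to Bleher, Ruiz and Zagrebnov [2]; see also Ioffe [9].

Gandolfo, Maes, Ruiz and Shlosman [7] showed that a continuum of pure states enters its decomposition at low temperature. Coquille, Külske and Le Ny [5] proved that $\lambda_\mu$ is atomless at low temperature for the Potts model and other finite-spin models.

The strongest result I know of is due to Jiang and Lang [10]. For every $\beta\ge0$, the free Potts state on $\mathbb T^d$ is either extremal or has atomless $\lambda_\mu$. They prove the same for all completely homogeneous splitting Gibbs measures of the Potts model in a uniform field.

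Atomlessness concerns the whole infinite-volume state. It does not prevent every finite-dimensional projection of $\lambda_\mu$ from being discrete or singular. In the Ising case the law of a cavity field has been studied in its own right. Chayes, Chayes, Sethna and Thouless [4] analysed the closely related spin-glass equation near criticality. Yu and Polyanskiy [12] proved uniqueness of the nontrivial belief-propagation fixed point, and remarked that their result says little about its structure. To my knowledge, absolute continuity throughout the non-extremal regime was not known even for $q=2$.

### 1.3 New results

**Theorem 1 (extremal or smooth).**

(a) *Let $\mu$ be the free Potts state on $\mathbb T^d$, with $q\ge2$ and $\beta\in\mathbb R$. If $\mu$ is not extremal, then for every $n\ge0$ the vector $(H_x)_{x\in W_n}$ has a compactly supported $C^\infty$ density on $E^{W_n}\cong\mathbb R^{(q-1)|W_n|}$. In particular, the marginal $\nu(\sigma_o=\cdot)$ has a $C^\infty$ density on the simplex.*

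(b) *More generally, let $\mu$ be a non-extremal Markov chain on $\mathbb T^d$ with $P_x=P$ for all $x$, where $P$ is invertible. Then there is an affine subspace $A\subset E$ of positive dimension such that, for every $n\ge1$, the vector $(H_x)_{x\in W_n}$ lies in $A^{W_n}$ almost surely and has a compactly supported $C^\infty$ density there.*

The measures treated in [10] have $P(a,b)\propto e^{\beta\delta_{ab}}w(b)$ with $w>0$. This matrix is invertible for $\beta\ne0$, and for $\beta=0$ the chain is a product measure, hence extremal. So Theorem 1 implies both theorems of [10]. A compactly supported density cannot be real-analytic on the whole space, so $C^\infty$ cannot be replaced by analytic.

For the Ising model we can say more. Put $\theta=\tanh\beta$ and $F(t)=\operatorname{artanh}(\theta\tanh t)$. When $d\theta>1$, let $t_*$ be the positive solution of $t=dF(t)$. Then $m_*=\tanh((d+1)F(t_*))$ is the magnetization of the plus state.

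**Theorem 2 (full support).** *Let $\mu$ be the free Ising state on $\mathbb T^d$ with $\beta>\operatorname{artanh}(1/\sqrt d)$. The magnetization $\nu(\sigma_o)$ has a $C^\infty$ density on $\mathbb R$ that is positive exactly on $(-m_*,m_*)$. Moreover, every extremal Gibbs measure at this temperature belongs to the support of $\lambda_\mu$ in the topology of local convergence.*

The next theorem makes no homogeneity assumption, either on the tree or on the chain.

**Theorem 3 (arbitrary trees).** *Let $\mu$ be a Markov chain on any infinite, locally finite tree. Suppose that for some $C<\infty$,*
$$P_x(a,c)\le C\,P_x(b,c)\qquad\text{for all }x\neq o\text{ and }a,b,c\in S.\tag{2}$$
*If $\mu$ is not extremal, then $\lambda_\mu$ has no atoms. If in addition every $P_x$ is invertible, then for every vertex $v$ the law of the single marginal $\nu(\sigma_v=\cdot)$ has no atoms.*

Condition (2) holds when $P_x(a,b)\propto e^{J_x\delta_{ab}}w_x(b)$ with $\sup_x|J_x|<\infty$ and arbitrary $w_x>0$. So it covers all splitting Gibbs measures of Potts models with bounded couplings and arbitrary fields, with no bound on the degrees.

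Condition (2) cannot be dropped. Consider the free Ising chain on a half-line with $\sum_xe^{-2J_x}<\infty$. Its spins are eventually constant, and $\lambda_\mu$ consists of two atoms.

None of these theorems needs, or determines, the extremality threshold for $q\ge3$.

Theorem 1 follows from a regularity theorem for a distributional equation. Let $[v]$ denote the orthogonal projection of $v\in\mathbb R^q$ onto $E$. With $\exp$ and $\log$ taken coordinatewise, put
$$f_P(h)=[\log(Pe^h)],\qquad h\in E.$$

**Theorem 4.** *Let $d\ge2$. Let $P$ and $\Pi$ be $q\times q$ stochastic matrices with positive entries, with $P$ invertible, and put $f=f_P$. Suppose that probability measures $Q_1,\dots,Q_q$ on $E$ satisfy*
$$Q_a=R_a^{*d},\qquad R_a=\sum_b\Pi(a,b)\,f_*Q_b.\tag{3}$$
*Then the $Q_a$ have a common compact support $K$. Either $K$ is a point, or each $Q_a$ has a $C^\infty$ density on the affine hull of $K$.*

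For example, let $\beta\neq0$ and consider the equation
$$X\overset{\rm law}=\sum_{j=1}^d\varepsilon_jF(X_j).$$
Here the $X_j$ are copies of $X$, the signs $\varepsilon_j$ equal $+1$ with probability $p\in(0,1)$, and all these variables are independent. Apply Theorem 4 to the laws of $X$ and $-X$, with $\Pi(a,a)=p$. It shows that *every* solution other than $X=0$ has a smooth density. This includes the zero-field spin-glass equation of [4], where $p=1/2$, and the regular-tree fixed point of [12] without survey, where $p=(1+\theta)/2$.

**Method.** We first show that $K$ lies in no proper analytic subset of its affine hull. Next we show that the Fourier transforms tend to zero, by an extremal argument over a class of nonlinear phases. This gives no rate, but it makes a transfer operator compact on every Sobolev space, which forces smoothness.

The idea of obtaining regularity of stationary measures from the high-frequency behaviour of a transfer operator appears in work of Bourgain [3] and Benoist–Quint [1]. Improving weak Fourier decay to smoothness is familiar for *linear* branching equations; see Fill–Janson [6]. For atoms of a different cavity equation, see Müller–Neininger–Zhu [11].

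Throughout, "analytic" means real-analytic, and $Q(\psi)=\int\psi\,dQ$.

## 2. Cavity fields

The two lemmas in this section are standard; compare [8, Chapter 12] and [10, Proposition 2]. Write $\operatorname{osc}v=\max_a v(a)-\min_a v(a)$, which is a norm on $E$.

**Lemma 5.** *Let $P$ be stochastic with positive entries. Then $f_P$ has bounded image and is $\kappa$-Lipschitz for the norm $\operatorname{osc}$, with some $\kappa<1$. If $P$ is invertible, then $f_P$ is an analytic diffeomorphism of $E$ onto an open subset of $E$.*

*Proof.* Let $p=\min_{a,b}P(a,b)$. Then $p\sum_be^{h(b)}\le(Pe^h)(a)\le\sum_be^{h(b)}$, so $f_P$ is bounded.

The Jacobian of $h\mapsto\log (Pe^h)$ is the stochastic matrix with entries
$$\frac{P(a,b)e^{h(b)}}{(Pe^h)(a)}\ \ge\ p\,\frac{e^{h(b)}}{\sum_ce^{h(c)}}.$$
Its rows therefore share mass at least $p$, so it contracts $\operatorname{osc}$ by the factor $\kappa=1-p$.

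If $P$ is invertible, the inverse of $f_P$ is $y\mapsto[\log(P^{-1}e^y)]$, defined on the open set where $P^{-1}e^y>0$. ∎

**Lemma 6.** *For any Markov chain on $T$ there are random vectors $H_x\in E$, with $H_x$ a function of the spins in $T_x$, such that almost surely (1) holds and*
$$H_x=\sum_{y:\,y^-=x}f_{P_y}(H_y).\tag{4}$$

*Proof.* Let $|x|$ be the distance from $o$ to $x$. For $N>|x|$, let $\ell^N_x(a)$ be the conditional probability of the observed configuration on $T_x\cap W_N$, given spin $a$ at $x$. It equals $1$ if that set is empty. Put $H_x^N=[\log\ell_x^N]$.

By the Markov property, these vectors satisfy (4) when $N>|x|+1$. In particular $H^N_x$ is bounded in $N$. By Bayes' formula, for $N>n$ they satisfy (1) with $\nu$ replaced by $\mu(\,\cdot\mid\sigma_y,\ |y|\ge N)$.

By backward martingale convergence, these conditional probabilities converge almost surely to those of $\nu$. The limits are positive because the fields are bounded. Taking the ratio for two configurations that differ only at $x\in W_n$ shows that $H_x^N$ converges. The limits $H_x$ have the stated properties. ∎

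The same ratios show that $\nu$ determines the fields. Hence $\mu$ is extremal if and only if every $H_x$ is almost surely constant.

## 3. Proof of Theorem 4

Since $\Pi$ is positive, the measures $R_a$ are bounded by constant multiples of one another. The same is then true of the $Q_a$. So they have a common support $K$, which is compact because $f$ is bounded. Each $R_a$ has support $K'=f(K)$, and
$$K=K'+\dots+K'\qquad(d\text{ summands}).\tag{5}$$

Put $N_a=R_a^{*(d-1)}$, and let $Z$ be the common compact support of these measures. For $z\in Z$ let $\phi_z(h)=z+f(h)$. Then
$$K=\bigcup_{z\in Z}\phi_z(K),\qquad Q_a=\sum_b\Pi(a,b)\int(\phi_z)_*Q_b\;N_a(dz).\tag{6}$$
By Lemma 5, a composition of $m$ of the maps $\phi_z$ is an analytic diffeomorphism onto its image. Its Euclidean Lipschitz constant is at most $C_0\kappa^m$, for a fixed $C_0$.

### 3.1 The support

Let $A$ be the affine hull of $K$.

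**Proposition 7.** *An analytic function on $A$ that vanishes on $K$ is identically zero. Moreover, $\phi_z(A)\subset A$ for all $z\in Z$.*

*Proof.* For a compact set $X\subset E$ and $x\in X$, define the Zariski tangent space
$$\operatorname{Tan}_xX=\bigcap_\psi\ker d\psi(x),$$
where $\psi$ ranges over the germs at $x$ of analytic functions vanishing on $X$. This space is monotone in $X$, and it transforms by the differential under analytic diffeomorphisms.

Choose such germs whose differentials form a basis of the annihilator of $\operatorname{Tan}_xX$. By the implicit function theorem, there are arbitrarily small open sets $U\ni x$ and connected analytic submanifolds $M$, each covered by one chart, such that
$$X\cap U\subset M\subset U,\qquad \dim M=\dim\operatorname{Tan}_xX.$$
Call $(U,M)$ an *envelope* of $X$ at $x$. For $y\in X\cap U$, the space $\operatorname{Tan}_yX$ is contained in the tangent space of $M$ at $y$.

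*Step 1: the tangent space is constant.* Let $h,h'\in K$, and take an envelope $(U,M)$ of $K$ at $h$. By (6), for every $m$ there is a composition $\Phi$ of $m$ maps $\phi_z$ with $h\in\Phi(K)\subset K$. For large $m$ we have $\Phi(K)\subset U$. Hence
$$\dim\operatorname{Tan}_{h'}K\le\dim\operatorname{Tan}_{\Phi(h')}K\le\dim M=\dim\operatorname{Tan}_hK.$$
So all tangent spaces of $K$ have the same dimension $k$. Those of $K'=f(K)$ then have dimension $k$ as well.

Let $x,y\in K'$ and put $h=x+(d-1)y$. By (5), $K$ contains both $K'+(d-1)y$ and $x+(d-2)y+K'$. Thus $\operatorname{Tan}_hK$ contains both $\operatorname{Tan}_xK'$ and $\operatorname{Tan}_yK'$. All three spaces have dimension $k$, so they coincide.

Therefore $K'$ has the same tangent space $L$ at every point. Since $K$ is a union of translates of $K'$, its tangent space is also $L$ at every point.

*Step 2: envelopes are flat.* Let $X$ be $K$ or $K'$, and let $(U,M)$ be an envelope at $x\in X$. By Step 1, the tangent space of $M$ at each $y\in X\cap U$ equals $\operatorname{Tan}_yX=L$.

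Let $\psi$ be analytic on $M$ and vanish on $X\cap U$. Extending $\psi$ locally to $E$ and using the definition of $\operatorname{Tan}_yX$, we see that its first derivatives in the chart also vanish on $X\cap U$. By induction, all its derivatives do. Hence $\psi=0$.

Now let $w\in E$ be orthogonal to $L$. The first derivatives of $\langle w,\cdot\rangle|_M$ vanish on $X\cap U$, so they vanish on $M$. It follows that $M$ is an open subset of $x+L$. We have proved:

(∗) *Near each $x\in X$, the set $X$ lies in $x+L$. An analytic germ on $x+L$ at $x$ that vanishes on $X$ is zero.*

By compactness, $K$ and $K'$ meet only finitely many cosets of $L$, say $r$ and $r'$ respectively.

*Step 3: there is only one coset.* We claim that if $h,h'\in K$ and $v=f(h')-f(h)\in L$, then $h'-h\in L$.

Fix $w\in E$ orthogonal to $L$. By (∗) for $K$, the function $y\mapsto\langle w,f^{-1}(y)-h\rangle$ vanishes on $K'$ near $f(h)$. By (∗) for $K'$, it vanishes on $f(h)+L$ near $f(h)$. Consider the entire function
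$$u(t)=P^{-1}e^{f(h)+tv}\in\mathbb C^q,\qquad t\in\mathbb C.$$
The vectors $u(0)$ and $u(1)$ are positive multiples of $e^h$ and $e^{h'}$.

We have just seen that $\sum_aw(a)\log u_a(t)$ is constant for small real $t$, and hence for small complex $t$. The function $\sum_aw(a)\log|u_a(t)|$ is harmonic off the zeros of the $u_a$. These zeros form a closed discrete set, whose complement is connected. So this function is constant. Comparing $t=0$ with $t=1$ gives $\langle w,h\rangle=\langle w,h'\rangle$, which proves the claim.

The claim gives $r\le r'$. On the other hand, the $d$-fold sumset of $r'$ points in the real vector space $E/L$ has at least $d(r'-1)+1$ points, as one sees by ordering the space lexicographically. So (5) gives $r\ge d(r'-1)+1$. Since $d\ge2$, we conclude that $r=r'=1$.

Thus $K$ lies in one coset of $L$. By (∗), an analytic function on this coset that vanishes on $K$ is zero. In particular the coset is $A$.

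Finally, let $\ell$ be an affine function vanishing on $A$, and let $z\in Z$. Then $\ell\circ\phi_z$ vanishes on $K$, hence on $A$. Therefore $\phi_z(A)\subset A$. ∎

From now on we assume that $K$ is not a point, so $k=\dim A\ge1$. Each $\phi_z$ restricts to a diffeomorphism of $A$ onto an open subset of $A$.

### 3.2 A class of phases

Fix a closed ball $B$ in $A$ that contains $\phi_z(A)$ for all $z\in Z$. In particular $K\subset B$. For a smooth function $g$ on $A$, put
$$\|g\|=\sup_B|\nabla g|,$$
where the gradient is taken along $A$.

Let $\mathcal G_r$ be the set of functions on $A$ of the form
$$g(h)=c+\sum_{j=1}^r\xi_j\log\langle p_j,e^h\rangle,$$
where $c,\xi_j\in\mathbb R$, $\sum_j\xi_j=0$, and the $p_j$ are probability vectors, possibly with zero entries. We use three elementary facts.

- The class $\mathcal G_q$ contains the linear functions $\langle\xi,\cdot\rangle$ with $\xi\in L$.
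- The difference of two elements of $\mathcal G_q$ lies in $\mathcal G_{2q}$.
- If $g\in\mathcal G_r$ and $z\in Z$, then $g\circ\phi_z\in\mathcal G_r$. Indeed, $e^{\phi_z(h)}$ is a scalar multiple of $\operatorname{diag}(e^z)Pe^h$, and the scalar cancels because $\sum_j\xi_j=0$.

**Lemma 8.**

(a) *Fix $r$. If $g_n\in\mathcal G_r$ and $\sup_K|g_n|$ is bounded, then a subsequence converges in $C^1(B)$ to a function that is analytic on $A$.*

(b) *There is $c_0>0$ such that, for all $g\in\mathcal G_q$, $z\in Z$ and $a\in S$,*
$$\|g\circ\phi_z\|\ge c_0\|g\|,\qquad\operatorname{Var}_{Q_a}(g)\ge c_0\|g\|^2.$$

*Proof.* (a) For $g\in\mathcal G_r$, put $D_g(h)=\prod_j\langle p_j,e^h\rangle$. On any compact subset of $A$, this is bounded above and below by positive constants independent of $g$.

The coordinates of $D_g\nabla g$ are polynomials of degree at most $r$ in $e^{h(1)},\dots,e^{h(q)}$. So $D_g\nabla g$ belongs to a fixed finite-dimensional space of analytic vector fields on $A$. On that space, $\sup_B|\cdot|$ is a norm.

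Suppose first that $\|g_n\|$ is bounded. Pass to a subsequence along which the vectors $p_j$, the fields $D_{g_n}\nabla g_n$, and the values of $g_n$ at one point of $K$ all converge. Then $\nabla g_n$ converges locally uniformly on $A$ to an analytic field, and the conclusion follows.

If instead $\|g_n\|\to\infty$ along a subsequence, apply the first case to $g_n/\|g_n\|$. This gives an analytic limit $g$ with $\|g\|=1$ that vanishes on $K$, contrary to Proposition 7.

(b) Suppose one of the inequalities fails for every $c_0$, and take a sequence of counterexamples $g_n$ with constants tending to zero. Normalize so that $\|g_n\|=1$ and $g_n$ vanishes at a fixed point of $K$. By (a), we may assume that $g_n$ converges in $C^1(B)$ to a nonconstant analytic function $g$.

If $\|g_n\circ\phi_{z_n}\|\to0$, we may assume $z_n\to z\in Z$. Then $g$ is constant on $\phi_z(B)$, which has nonempty interior in $A$. This is impossible.

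If $\operatorname{Var}_{Q_a}(g_n)\to0$ for some $a$, then $g$ is constant on $K$. This contradicts Proposition 7. ∎

### 3.3 Decay of oscillatory integrals

Given a starting state $a_0\in S$, define a random sequence as follows. Given the past, choose $a_{m+1}\sim\Pi(a_m,\cdot)$ and $z_{m+1}\sim N_{a_m}$ independently. Put
$$\Phi_m=\phi_{z_1}\circ\dots\circ\phi_{z_m},\qquad \Phi_0=\mathrm{id}.$$
By (6), $Q_{a_m}(\psi\circ\Phi_m)$ is a martingale for every bounded measurable $\psi$. So for every bounded stopping time $\tau$,
$$Q_{a_0}(\psi)=\mathbb E\,Q_{a_\tau}(\psi\circ\Phi_\tau).\tag{7}$$

The next lemma says that, however large a phase is, we can change it by an amount of order one by resampling a side branch at a suitable depth.

**Lemma 9.** *There are $\delta>0$ and $t_0<\infty$ with the following property. For every $a\in S$ and every $g\in\mathcal G_q$ with $\|g\|>t_0$, there is a pair of random vectors $\zeta,\zeta'$, each with law $N_a$, such that*
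$$\mathbb P\Big(\delta\le\sup_K|g\circ\phi_{\zeta'}-g\circ\phi_\zeta|\le1\Big)\ge\delta.$$

*Proof.* Put $\varepsilon=1/\operatorname{diam}B$ and $t_0=\varepsilon/c_0$. Sample $\eta\sim R_a^{*(d-2)}$ and $b\sim\Pi(a,\cdot)$ independently, with $\eta=0$ if $d=2$. If $X$ has conditional law $Q_b$ given $(\eta,b)$, then $\eta+f(X)$ has law $N_a$.

Condition on $(\eta,b)$. For $h\in K$ we have $\eta+f(h)\in Z$, so we may define $G_h=g\circ\phi_{\eta+f(h)}\in\mathcal G_q$. Explicitly,
$$G_h(x)=g\big(\eta+f(h)+f(x)\big).$$

Run the random sequence above from $a_0=b$, and set $\Lambda_m=\sup_{h\in K}\|G_h\circ\Phi_m\|$. Lemma 8(b) and the Lipschitz bound give
$$\Lambda_0>\varepsilon,\qquad\Lambda_{m+1}\ge c_0\Lambda_m,\qquad\Lambda_m\le C_0\kappa^{m+1}\|g\|.$$
Hence $\tau=\min\{m:\Lambda_m\le\varepsilon\}$ is a bounded stopping time, and $c_0\varepsilon\le\Lambda_\tau\le\varepsilon$.

Given the history up to time $\tau$, sample $Y,Y'$ independently from $Q_{a_\tau}$. Put
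$$\zeta=\eta+f(\Phi_\tau(Y)),\qquad\zeta'=\eta+f(\Phi_\tau(Y')).$$
By (7), both have law $N_a$. For $h\in K$,
$$\Delta(h):=g(\phi_{\zeta'}(h))-g(\phi_\zeta(h))=G_h(\Phi_\tau(Y'))-G_h(\Phi_\tau(Y)).$$
Thus $\sup_K|\Delta|\le\Lambda_\tau\operatorname{diam}B\le1$.

By Lemma 8(b), the conditional expectation of $\sup_K\Delta^2$ given the history is at least
$$\sup_{h\in K}2\operatorname{Var}_{Q_{a_\tau}}(G_h\circ\Phi_\tau)\ge2c_0\Lambda_\tau^2\ge2c_0^3\varepsilon^2.$$
Take $\delta=\min(1,c_0^3\varepsilon^2)$. Then
$$2\delta\le\mathbb E\sup_K\Delta^2\le\delta^2+\mathbb P\big(\sup_K|\Delta|\ge\delta\big),$$
and the lemma follows because $\delta^2\le\delta$. ∎

**Proposition 10.** *The number*
$$\gamma=\lim_{t\to\infty}\ \sup\big\{|Q_a(e^{ig})|:\ a\in S,\ g\in\mathcal G_q,\ \|g\|\ge t\big\}$$
*is zero.*

*Proof.* Call a sequence $(g_n)$ in $\mathcal G_q$ *$a$-maximizing* if $\|g_n\|\to\infty$ and $Q_a(e^{ig_n})\to\gamma$. Such a sequence exists for some $a$, since we may add constants to the phases. We first prove two properties of every $a$-maximizing sequence.

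Fix $m$, start the random sequence from $a_0=a$, and put $I_n=Q_{a_m}(e^{ig_n\circ\Phi_m})$. Since $\|g_n\circ\Phi_m\|\ge c_0^m\|g_n\|$, we have $|I_n|\le\gamma+o(1)$, with a deterministic error term. By (7), $\mathbb EI_n\to\gamma$. Therefore
$$\mathbb E|I_n-\gamma|^2=\mathbb E|I_n|^2-2\gamma\operatorname{Re}\mathbb EI_n+\gamma^2\longrightarrow0.\tag{8}$$

Next, let $\psi$ be Lipschitz on $B$, and fix $h_0\in K$. By (7) and the Lipschitz bound on $\Phi_m$,
$$Q_a\big(\psi\,(e^{ig_n}-\gamma)\big)=\mathbb E\big[\psi(\Phi_m(h_0))(I_n-\gamma)\big]+O(\kappa^m),$$
uniformly in $n$. Letting $n\to\infty$ and then $m\to\infty$ gives
$$Q_a(\psi e^{ig_n})\longrightarrow\gamma\,Q_a(\psi).\tag{9}$$

Now fix an $a$-maximizing sequence $(g_n)$. Since $\Pi(a,a)>0$, the case $m=1$ of (8) gives
$$\alpha_n:=\int\big|Q_a(e^{ig_n\circ\phi_z})-\gamma\big|\,N_a(dz)\longrightarrow0.$$
Apply Lemma 9 to $g_n$ for large $n$. The event in that lemma has probability at least $\delta$, so it contains a realization $(\zeta_n,\zeta_n')\in Z^2$ with
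$$\big|Q_a(e^{ig_n\circ\phi_{\zeta_n}})-\gamma\big|+\big|Q_a(e^{ig_n\circ\phi_{\zeta'_n}})-\gamma\big|\le2\alpha_n/\delta.$$
Hence both $(g_n\circ\phi_{\zeta_n})$ and $(g_n\circ\phi_{\zeta_n'})$ are $a$-maximizing. Their difference
$$\Delta_n=g_n\circ\phi_{\zeta'_n}-g_n\circ\phi_{\zeta_n}\in\mathcal G_{2q}$$
satisfies $\delta\le\sup_K|\Delta_n|\le1$.

By Lemma 8(a), we may assume that $\Delta_n\to\Delta$ in $C^1(B)$. Then $\delta\le\sup_K|\Delta|\le1$. Apply (9) to the sequence $(g_n\circ\phi_{\zeta_n})$ with $\psi=e^{i\Delta}$. This gives
$$\gamma=\lim_nQ_a\big(e^{ig_n\circ\phi_{\zeta_n'}}\big)=\lim_nQ_a\big(e^{i\Delta_n}e^{ig_n\circ\phi_{\zeta_n}}\big)=\gamma\,Q_a(e^{i\Delta}).$$

If $\gamma>0$, then $Q_a(e^{i\Delta})=1$, so $\cos\Delta=1$ on the support $K$. This contradicts $\delta\le\sup_K|\Delta|\le1$. ∎

Taking linear phases shows that $\widehat Q_a(\xi)\to0$ as $\xi\to\infty$ in $L$. Since $\widehat Q_a=\widehat R_a^{\,d}$ and $d\ge2$, it follows that
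$$|\widehat N_a(\xi)|=|\widehat Q_a(\xi)|^{(d-1)/d}\longrightarrow0\qquad(\xi\in L,\ |\xi|\to\infty).\tag{10}$$

### 3.4 From decay to smoothness

Fix $z_0\in Z$ and put $\phi=\phi_{z_0}|_A$. By Proposition 7, $Z-z_0\subset L$. Let $\widetilde N_a$ be the translate of $N_a$ by $-z_0$. It is a probability measure on $L$ that also satisfies (10).

Choose an origin in $A$ and identify both $A$ and $L$ with $\mathbb R^k$. Fix $\chi\in C_c^\infty(\mathbb R^k)$ equal to $1$ near $K$. For a $q$-tuple $u=(u_a)$ of distributions, define the linear operator
$$(\mathcal Lu)_a=\widetilde N_a*\sum_b\Pi(a,b)\,\phi_*(\chi u_b).$$
By (6), the tuple $Q=(Q_a)$ satisfies $\mathcal LQ=Q$.

For $s\in\mathbb Z$, let $\mathcal H^s$ be the Sobolev space of $q$-tuples with squared norm
$$\sum_a\int(1+|\xi|^2)^s|\widehat u_a(\xi)|^2\,d\xi.$$

*The operator $\mathcal L$ is compact on every $\mathcal H^s$.* The map $u\mapsto\phi_*(\chi u)$ is bounded on $\mathcal H^s$. For $s\ge0$ this follows from the chain rule and a change of variables. For $s<0$ it follows by applying the same argument to the transpose $\psi\mapsto\chi\cdot(\psi\circ\phi)$.

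Let $u_n\to0$ weakly in $\mathcal H^s$, and put $v_n=\phi_*(\chi u_n)$. The $v_n$ are bounded in $\mathcal H^s$, tend weakly to zero, and are supported in a fixed compact set. So $\widehat v_n\to0$ pointwise, and the $\widehat v_n$ are uniformly bounded on bounded sets.

By dominated convergence, the frequencies $|\xi|\le\rho$ contribute $o(1)$ to the norm of $\mathcal Lu_n$, for each fixed $\rho$. The remaining frequencies contribute at most a constant times $\max_a\sup_{|\xi|>\rho}|\widehat N_a(\xi)|$. By (10), $\mathcal Lu_n\to0$ in norm. This proves compactness.

*The fixed space does not depend on $s$.* Let $\mathcal K_s$ be the kernel of $I-\mathcal L$ on $\mathcal H^s$. By the Fredholm alternative, $\dim\mathcal K_s$ is finite and equals the dimension of the space of $\mathcal L$-invariant continuous linear functionals on $\mathcal H^s$.

Let $s>t$. Since $\mathcal H^s$ embeds continuously and densely in $\mathcal H^t$, restriction maps invariant functionals on $\mathcal H^t$ injectively to invariant functionals on $\mathcal H^s$. Thus $\dim\mathcal K_t\le\dim\mathcal K_s$. But $\mathcal K_s\subset\mathcal K_t$, so $\mathcal K_s=\mathcal K_t$.

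Probability measures have bounded Fourier transforms, so $Q\in\mathcal K_t$ for $t<-k/2$. Therefore $Q\in\mathcal H^s$ for every $s$. By Sobolev embedding, each $Q_a$ has a $C^\infty$ density on $A$. This proves Theorem 4. ∎

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** (b) For $x\ne o$, let $Q_a$ be the law of $H_x$ given $\sigma_x=a$. By the construction in Lemma 6, it does not depend on $x$. By (4) and the Markov property, these laws satisfy (3) with $\Pi=P$.

If their support $K$ were a point, all the fields would be constant and $\mu$ would be extremal. So by Theorem 4, each $Q_a$ has a compactly supported smooth density on an affine space $A$ of positive dimension. For $n\ge1$, the law of $(H_x)_{x\in W_n}$ is the finite mixture
$$\sum_{s\in S^{V_n}}\mu(\sigma_{V_n}=s)\bigotimes_{x\in W_n}Q_{s_x}.\tag{11}$$
This proves (b).

(a) Non-extremality forces $\beta\ne0$. The matrix $(e^{\beta\delta_{ab}})$ has eigenvalues $e^\beta+q-1$ and $e^\beta-1$, so $P$ is invertible and (b) applies.

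By colour symmetry, $K$ is invariant under permutations of the coordinates. Hence so is the direction space $L\neq\{0\}$ of $A$. Take a nonzero $v\in L$ and indices with $v(a)\ne v(b)$. Subtracting from $v$ its image under the transposition $(a\,b)$ shows that $e_a-e_b\in L$. By symmetry, $L=E$, and so $A=E$.

This settles the case $n\ge1$. The law of $H_o$ is $q^{-1}\sum_aQ_a*R_a$, which also has a compactly supported smooth density. Finally, $\nu(\sigma_o=\cdot)$ is the image of $H_o$ under $h\mapsto e^h/\sum_ae^{h(a)}$. This map is a diffeomorphism from $E$ onto the open simplex. ∎

**Proof of Theorem 2.** The free state is non-extremal by [2], so Theorem 1 applies. Use spins $\pm1$ and write $H_x(s)=t_xs$. In this coordinate, $f$ is the odd increasing function $F$.

The continuous densities of $Q_+$ and $Q_-$ are bounded by constant multiples of each other, and each is the reflection of the other. So they are positive on the same set $U$, which is nonempty, open, bounded and symmetric. The densities of $R_\pm$ are continuous and positive exactly on $F(U)$. Therefore
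$$U=F(U)+\dots+F(U)\qquad(d\text{ summands}).\tag{12}$$

We first show that $0\in U$. For even $d$ this follows from the symmetry of $F(U)$. For odd $d$, the sum of $d-1$ copies of $F(U)$ contains an open interval $I$ centred at $0$, so $U\supset F(U)+I$. In particular $F(U)\subset U$. Iterating the contraction $F$ shows that $F(U)$ contains points arbitrarily close to $0$. Hence $0\in F(U)+I\subset U$.

By (12), if $(-t,t)\subset U$ then $(-dF(t),dF(t))\subset U$. On $(0,\infty)$ the function $dF$ is increasing, bounded and strictly concave, and its slope at zero is $d\theta>1$. So its iterates from any positive starting point converge to $t_*$. This gives $(-t_*,t_*)\subset U$. Equation (12) also gives $\sup U=dF(\sup U)$, and thus $U=(-t_*,t_*)$.

The density of $t_o$ is positive exactly on the sum of $d+1$ copies of $F(U)$. Since $\nu(\sigma_o)=\tanh t_o$, the first assertion follows.

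By (11), for $n\ge1$ the law of $(t_x)_{x\in W_n}$ has support $[-t_*,t_*]^{W_n}$. Let $\nu_0$ be any extremal Gibbs measure. It is a local limit of Gibbs measures on $V_N$ with a suitable boundary condition [8, Theorem 7.12]. Their marginals on $V_n$ have the form (1), with
$$|t_x|\le(dF)^{\circ(N-n)}(d\beta).$$
The right side tends to $t_*$ as $N\to\infty$. So the marginal of $\nu_0$ on $V_n$ has the form (1) with fields in $[-t_*,t_*]$. As $n$ is arbitrary, every neighbourhood of $\nu_0$ has positive $\lambda_\mu$-measure. ∎

## 5. Proof of Theorem 3

We need an elementary lemma about product measures.

**Lemma 11.** *Let $Y_1,\dots,Y_m$ be independent random vectors in $E$. Let $D\subset E^m$ be a Borel set in which no two points differ in exactly one of the $m$ coordinates. If $\mathbb P(Y\in D)\ge1-\varepsilon$ with $\varepsilon<1/4$, then there are $y_1,\dots,y_m\in E$ with*
$$\sum_j\mathbb P(Y_j\ne y_j)\le\frac{4\varepsilon}{1-4\varepsilon}.$$

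*Proof.* Let $Y^{(j)}$ be obtained from $Y$ by resampling its $j$th coordinate independently. Put
$$r_j=\mathbb P(Y^{(j)}\ne Y\mid Y),\qquad R=\sum_jr_j,\qquad\rho=\mathbb ER.$$
Each $r_j$ is a function of $Y_j$ with values in $[0,1]$. By independence, $\mathbb ER^2\le\rho^2+\rho$.

If $Y\in D$ and $Y^{(j)}\ne Y$, then $Y^{(j)}\notin D$. Since the pair $(Y,Y^{(j)})$ is exchangeable, this gives $\mathbb E[r_j1_{Y\in D}]\le\mathbb E[r_j1_{Y\notin D}]$. Summing over $j$ and applying the Cauchy–Schwarz inequality,
$$\rho\le2\,\mathbb E[R\,1_{Y\notin D}]\le2\sqrt{\varepsilon(\rho^2+\rho)}.$$
Hence $\rho\le4\varepsilon/(1-4\varepsilon)$.

Finally, $\mathbb Er_j$ is the average of $y\mapsto\mathbb P(Y_j\ne y)$ under the law of $Y_j$. So some $y_j$ satisfies $\mathbb P(Y_j\ne y_j)\le\mathbb Er_j$. ∎

**Proof of Theorem 3.** For $s\in S^{V_{n-1}}$, write $\mu_s=\mu(\,\cdot\mid\sigma_{V_{n-1}}=s)$. Under $\mu_s$ the fields $H_x$, $x\in W_n$, are independent, and $H_x$ has law
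$$\sum_cP_x(s_{x^-},c)\,\mu(H_x\in\cdot\mid\sigma_x=c).$$
By (2), it follows that $\mu(H_x\in\cdot)\le C\mu_s(H_x\in\cdot)$ for every $s$.

*A criterion for extremality.* Suppose that for every $\eta>0$ and all large $n$ there are $s\in S^{V_{n-1}}$ and deterministic vectors $y_x$ such that
$$\sum_{x\in W_n}\mu_s(H_x\ne y_x)\le\eta.\tag{13}$$
Then a union bound gives $\mu(H_x=y_x\text{ for all }x\in W_n)\ge1-C\eta$.

By (4), each $H_v$ with $v\in V_n$ is a function of $(H_x)_{x\in W_n}$. So every $H_v$ has an atom of mass at least $1-C\eta$, for every $\eta>0$. Thus all the fields are constant, and $\mu$ is extremal.

We combine this criterion with Lévy's zero–one law. If an event $\mathcal E$ has positive probability, then for every $\varepsilon>0$ and all large $n$ there is $s\in S^{V_{n-1}}$ with $\mu_s(\mathcal E)\ge1-\varepsilon$.

*Atoms of $\lambda_\mu$.* Suppose that $\mathcal E=\{\nu=\nu_0\}$ has positive probability. On $\mathcal E$ the fields take deterministic values $y_x$. With $s$ as above, independence gives
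$$\prod_{x\in W_n}\mu_s(H_x=y_x)\ge1-\varepsilon.$$
So (13) holds with $\eta=-\log(1-\varepsilon)$. Since $\varepsilon$ is arbitrary, $\mu$ is extremal.

*Atoms of one marginal.* Now assume that every $P_x$ is invertible. Moving the root to $v$ replaces finitely many transition matrices by their time reversals, which are again positive and invertible. Condition (2) is preserved, possibly with a different constant. So we may take $v=o$.

By (1), an atom of the law of $\nu(\sigma_o=\cdot)$ gives an event $\mathcal E=\{H_o=h\}$ of positive probability. By (4), we can write $H_o=\Psi_n((H_x)_{x\in W_n})$. As a function of any one argument, $\Psi_n$ is a composition of translations and maps $f_{P_y}$, and so it is injective.

Lemma 11 therefore applies under $\mu_s$ to $D=\Psi_n^{-1}(h)$. It gives (13) with $\eta=4\varepsilon/(1-4\varepsilon)$. Again $\mu$ is extremal. ∎
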